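# Power Vertex Cover via Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Power Vertex Cover (PVC) one distributes as little power as possible among the vertices of a graph so that the demand of each edge is met by one of its endpoints. In the asymmetric version (DPVC) the demand may depend on the endpoint. Angel, Bampis, Escoffier and Lampis solved these problems in time $O^*(1.274^P)$ and $O^*(1.325^P)$ respectively, where $P$ is the total power. We replace both proofs by one short reduction to Vertex Cover that preserves $P$. It also improves both bounds to $O^*(1.253^P)$ and gives kernels with $2P$ vertices.

We also simplify the two principal treewidth results of the same authors. The lower bound needs one gadget instead of two, and the approximation scheme needs one rounding step instead of two.

## 1 Introduction

Vertex Cover (VC) asks for a smallest set of vertices that meets every edge of a graph. Power Vertex Cover (PVC) replaces the decision to take a vertex by the choice of an integer power. Each edge has a demand, which the power of some endpoint must reach, and we pay the sum of the powers. In Directed Power Vertex Cover (DPVC) an edge may demand different amounts from its two endpoints.

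Angel, Bampis, Escoffier and Lampis [3] studied the parameterized complexity of these problems. The purpose of this note is to give simpler proofs of their central results. We take as the main theorem their pair of algorithms for total power, which is the first result they announce and has the longest proof. Our results are as follows.

- **Total power $P$.** The proof in [3] uses two branching algorithms, three weighted reduction rules, and a nested case analysis for demands at most 2. We show instead that DPVC with budget $P$ is just VC with budget $P$ on another graph. Each unit of power becomes a vertex and each edge becomes a complete bipartite graph (Lemma 1). Hence the VC algorithm that [3] already calls as a subroutine gives $O^*(1.274^P)$ for both problems, and a newer one gives $O^*(1.253^P)$ (Theorem 4). We also include a short VC algorithm, so that the $O^*(1.325^P)$ bound for DPVC is proved without any outside result (Theorem 5).

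- **Treewidth $t$.** The $n^{o(t)}$ lower bound of [3] uses a choice gadget and a checker gadget. We show that the choice gadget can be dropped, together with the exchange and pigeonhole arguments that analyze it. One count then determines the optimum exactly (Theorems 1 and 2). We also shorten the proof of the approximation scheme (Theorem 3).

Thus both the algorithms for total power and the lower bound come from identities between a power optimum and a vertex cover number. Sections 3 and 4 can be read independently. We do not revisit the results of [3] parameterized by the number of vertices with positive power.

#### Previous work

PVC and DPVC originate in [2]. We know of no proofs of the results above other than those in [3], which is also the reference given for them in the recent paper [1].

The closest precedent for Lemma 1 is due to Niedermeier and Rossmanith [12]. They reduce VC with integer vertex weights to VC by cloning vertices. Theirs is the special case in which all demands at a vertex are equal. We observe that cloning still works when each edge uses only an initial segment of the clones. Unary encodings of integer variables under two-variable constraints also appear in [10].

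For VC with budget $k$, deterministic algorithms running in time $O^*(1.2738^k)$ and $O^*(1.25284^k)$ are due to Chen, Kanj and Xia [7] and to Harris and Narayanaswamy [9]. The VC bound proved in Section 4.2 was first obtained by Balasubramanian, Fellows and Raman [4]. Our derivation uses standard ideas: vertex folding [6], and branching so as to create a vertex of degree two (see, e.g., [9]).

In Section 3, the two hubs per class, the $K_4$ checker and the geometric rounding all come from [3]. Our contribution there is to remove the other ingredients.

Finally, recent preprints report that the Exponential Time Hypothesis (ETH) is false; see [11] for an account. We do not rely on them. We do, however, state the treewidth lower bound as a reduction, so that it keeps its content whatever the status of the ETH.

## 2 Preliminaries

Graphs are simple. We write $n$ for the number of vertices of the input graph, $N(u)$ for the neighborhood of $u$, and $\tau(G)$ for the minimum size of a vertex cover of $G$. The notation $O^*$ omits factors polynomial in the input length.

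An instance of DPVC consists of a graph $G=(V,E)$ and positive integer *demands* $w_{u,v},w_{v,u}$ for each edge $(u,v)$. A *solution* gives each vertex an integer power $p_v\ge 0$ so that every edge $(u,v)$ satisfies $p_u\ge w_{u,v}$ or $p_v\ge w_{v,u}$. Its cost is $\sum_v p_v$, and $\mathrm{OPT}$ is the minimum cost. In PVC the two demands of an edge are equal and are called its *weight*.

In $k$-Multicolored Independent Set, the input is a graph whose vertices are partitioned into $k$ nonempty cliques. The question is whether it has an independent set of size $k$. This is also the starting problem in [3]. It is W[1]-hard, and an $f(k)n^{o(k)}$-time algorithm for it, with $f$ computable, refutes the ETH; see [5] and [8, Chapters 13–14].

## 3 Parameterizing by treewidth

### 3.1 Hardness with One Gadget

A vertex cover omits at most one vertex of each clique. If the clique is ordered, the cover therefore meets it in a prefix and a suffix. We store their two lengths as powers.

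**Theorem 1.** *Given a graph $G$ with $n$ vertices and $m$ edges, and a partition of its vertices into $k$ cliques, one can build in polynomial time a PVC instance with $2k+4m$ vertices, weights at most $n$, treewidth at most $2k+3$, and*
$$\mathrm{OPT}=3nm+\tau(G).$$

*Proof.* For each clique $V_c$, order its vertices and create two *hubs* $a_c,b_c$. The $i$-th vertex of $V_c$ has two *thresholds*, $(a_c,i)$ and $(b_c,|V_c|+1-i)$. Call a vertex of $G$ *selected* if $p_h\ge j$ for one of its thresholds $(h,j)$. Thus $a_c$ selects a prefix of $V_c$ of length at most $p_{a_c}$, and $b_c$ selects a suffix of length at most $p_{b_c}$.

For every edge $e$ of $G$, including the edges inside the cliques, create a copy $Q_e$ of $K_4$ with all weights equal to $n$. Its four vertices correspond to the four thresholds of the endpoints of $e$. Join the vertex corresponding to $(h,j)$ to the hub $h$ by an edge of weight $j$, called a *link*.

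This is the whole instance. A path of bags, each holding all hubs and one $Q_e$, is a tree decomposition of width $2k+3$.

*Upper bound.* Let $C$ be a minimum vertex cover of $G$. Write each $C\cap V_c$ as a disjoint union of a prefix and a suffix, and give their lengths to $a_c$ and $b_c$ as powers. This costs $|C|$ and selects $C$. So every $Q_e$ has a vertex whose link is covered by a hub. Giving power $n$ to the other three vertices of each $Q_e$ covers all remaining edges. The total cost is $3nm+\tau(G)$.

*Lower bound.* Take any solution. Let $S$ be the set of selected vertices, and let $F$ be the set of edges of $G$ with no endpoint in $S$. The hubs have total power at least $|S|$. In each $Q_e$, at least three vertices have power at least $n$. If $e\in F$, then no link of $Q_e$ is covered by a hub, so the fourth vertex has power at least 1. The cost is therefore at least $3nm+|S|+|F|$. Finally, $|S|+|F|\ge\tau(G)$, because adding one endpoint of each edge of $F$ to $S$ gives a vertex cover. ∎

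**Theorem 2.** *PVC is W[1]-hard parameterized by the treewidth $t$, even when all weights are at most the number $N$ of vertices. An algorithm solving such instances in time $f(t)N^{o(t)}$, with $f$ computable, would solve $k$-Multicolored Independent Set in time $g(k)n^{o(k)}$ for a computable $g$. In particular, it would refute the ETH.*

*Proof.* The graph $G$ has an independent set of size $k$ if and only if $\tau(G)\le n-k$. By Theorem 1, this holds if and only if $\mathrm{OPT}\le 3nm+n-k$. The new instance has $t\le 2k+3$ and $N=O(n^2)$. Each clique $V_c$ has at least $|V_c|-1$ edges, so all weights are at most $n\le k+m\le N$. ∎

### 3.2 Approximation with One Rounding

In [3] the demands are first scaled to polynomial size, and the powers are then rounded. The scaling becomes unnecessary if the rounding levels descend from the largest power.

**Theorem 3.** *Given a DPVC instance, a tree decomposition of width $t$, and $\epsilon\in(0,1]$, one can find a solution of cost at most $(1+\epsilon)\mathrm{OPT}$ in time $O^*\big((O(\frac{\log n}{\epsilon}))^t\big)$. This is an FPT approximation scheme.*

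*Proof.* Suppose each vertex is restricted to a list of at most $L$ powers. The usual dynamic program then finds a cheapest solution in time $O^*(L^{t+1})$. Namely, root the decomposition. For each bag and each assignment to it, store the cheapest extension that covers all edges inside the bags of its subtree. The children contribute independently, each through its best entry that agrees on the shared vertices, whose powers are counted once. Below, $L$ is always polynomial in $n$, so the time is $O^*(L^t)$.

Assume that $G$ has an edge, and fix an optimal solution $p$. Each $p_v$ is 0 or one of the demands $w_{v,u}$. If $\epsilon<1/n$, these lists have size at most $n<1/\epsilon$, and we solve the instance exactly.

Otherwise put $\delta=\epsilon/2$, and guess $M=\max_v p_v$ by trying every demand. Define the levels
$$M(1+\delta)^{-j},\qquad j=0,1,\dots,\lceil\log_{1+\delta}(n/\delta)\rceil .$$
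Give every vertex the list consisting of 0 and the integer parts of the levels. Since $\epsilon\ge 1/n$, we have $L=O(\log n/\epsilon)$.

Raise each positive $p_v$ to the integer part of the smallest level that is at least $p_v$. Consecutive levels have ratio $1+\delta$, and the last level is at most $\delta M/n$. So $p_v$ grows by at most $\delta p_v+\delta M/n$. The lists therefore admit a solution of cost at most $(1+\delta)\mathrm{OPT}+\delta M\le(1+\epsilon)\mathrm{OPT}$. We return the cheapest solution found over all guesses.

The running time is FPT in $t$ and $1/\epsilon$ because $(\ln n)^t\le t!\,e^{\ln n}=t!\,n$. ∎

## 4 Parameterizing by total power

We now turn to the main theorem. The input includes a budget $P$, and we must decide whether $\mathrm{OPT}\le P$. It suffices to treat DPVC, which contains PVC.

### 4.1 From DPVC to VC

**Definition 1.** The *expansion* of a DPVC instance is the following unweighted graph $H$. Each non-isolated vertex $v$ has copies $v_1,\dots,v_{M(v)}$, where $M(v)=\max_{u\in N(v)}w_{v,u}$. For each edge $(u,v)$, the graph $H$ contains the complete bipartite graph with sides
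$$\{u_1,\dots,u_{w_{u,v}}\}\quad\text{and}\quad\{v_1,\dots,v_{w_{v,u}}\}.$$

**Lemma 1.** $\tau(H)=\mathrm{OPT}$.

*Proof.* A set covers a complete bipartite graph if and only if it contains a whole side, since two omitted vertices on opposite sides would form an uncovered edge.

Given a solution $p$, take all copies $v_i$ with $i\le p_v$. For each edge $(u,v)$ this set contains one of the two sides. It is thus a vertex cover of $H$ of size at most $\sum_v p_v$.

Conversely, given a vertex cover $C$ of $H$, let $p_v$ be the number of copies of $v$ in $C$. For each edge $(u,v)$ the set $C$ contains one of the two sides, so $p_u\ge w_{u,v}$ or $p_v\ge w_{v,u}$. Thus $p$ is a solution of cost $|C|$. ∎

**Theorem 4 (main theorem).** *If VC with budget $k$ is solvable in time $O^*(c^k)$, where $c\ge1$, then PVC and DPVC are solvable in time $O^*(\gamma^P)$ for every $\gamma>c$. In particular, both are solvable in time $O^*(1.274^P)$, and even in time $O^*(1.253^P)$.*

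*Proof.* Replace every demand larger than $P$ by $P+1$. This does not change the set of solutions of cost at most $P$. The expansion $H$ now has at most $n(P+1)$ vertices. By Lemma 1, it suffices to run the VC algorithm on $H$ with budget $P$. This takes time $O^*(c^P(P+1)^{O(1)})$, which is $O^*(\gamma^P)$. The stated bounds follow with $c=1.2738$ [7] and $c=1.25284$ [9]. ∎

The same proof transfers subexponential bounds. If 3-SAT has a subexponential algorithm, then VC is solvable in time $O^*(2^{o(k)})$ [11, Theorem 1.1], and hence DPVC is solvable in time $O^*(2^{o(P)})$.

### 4.2 DPVC without a Black Box

Theorem 4 already gives both bounds of [3], using only the VC algorithm that [3] itself uses for PVC. We now show that the bound $O^*(1.325^P)$ needs no citation at all.

Let $(H,k)$ be an instance of VC. To *take* a set $S$ means to delete it and decrease $k$ by $|S|$. We use two classical rules at a vertex $u$.

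- **(RR1)** If $N(u)$ is a clique, possibly empty, take $N(u)$ and delete $u$.
- **(RR2)** If $N(u)=\{x,y\}$ with $x,y$ nonadjacent, contract $u,x,y$ into one vertex $z$ and decrease $k$ by 1.

**Property 1.** *Both rules preserve the answer.*

*Proof.* A minimum cover that contains $u$ omits some neighbor of $u$. If it omits exactly one, we may exchange $u$ for that neighbor.

In (RR1), a cover omits at most one vertex of the clique $N(u)$. So some minimum cover contains $N(u)$.

In (RR2), the exchange shows that some minimum cover meets $\{u,x,y\}$ in exactly $\{x,y\}$ or exactly $\{u\}$. Covers of these two kinds correspond, respectively, to the covers of the contracted graph that contain $z$ and to those that omit $z$. In both cases the size drops by exactly one. ∎

Write $\mathit{Reduce}(u)$ for applying whichever rule fits $u$. If $u$ has degree 2, one of the rules fits, and $k$ decreases by at least 1. The following algorithm recurses on each branch and accepts if some branch accepts.

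> **Algorithm 1**
>
> STEP 1: If $k<0$, reject. Otherwise, if $H$ has no vertices, accept.
>
> STEP 2: Choose $u$ of minimum degree $d$. If a rule fits $u$, do $\mathit{Reduce}(u)$ and restart. Otherwise $d\ge3$, and $u$ has two nonadjacent neighbors $x,y$.
>
> STEP 3: If $d=3$, either take $N(x)$, or take $\{x\}$ and do $\mathit{Reduce}(u)$.
>
> STEP 4: If $d=4$, either take $N(x)$, or take $\{x\}\cup N(y)$, or take $\{x,y\}$ and do $\mathit{Reduce}(u)$.
>
> STEP 5: If $d\ge5$, either take $N(x)$, or take $\{x\}$.

**Theorem 5.** *Algorithm 1 solves VC in time $O^*(\rho^k)$, where $\rho<1.3248$ is the real root of $\rho^3=\rho+1$. Hence DPVC is solvable in time $O^*(1.325^P)$.*

*Proof.* A cover that omits a vertex contains its whole neighborhood, so the branches are exhaustive. In Steps 3 and 4, the vertex $u$ has degree 2 when $\mathit{Reduce}(u)$ is called. Correctness follows from Property 1.

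We have $|N(x)|\ge d$, $|N(y)|\ge d$ and $x\notin N(y)$. So the branches of Steps 3, 4 and 5 decrease $k$ by at least $(3,2)$, $(4,5,3)$ and $(5,1)$ respectively. The identity $\rho^{-i}=\rho^{-i-2}+\rho^{-i-3}$, applied with $i=0,2,1$ in turn, gives
$$1=\rho^{-2}+\rho^{-3}=\rho^{-3}+\rho^{-4}+\rho^{-5}=\rho^{-1}+\rho^{-5}.$$
The search tree therefore has $O(\rho^k)$ leaves. Its depth is at most $|V(H)|$, since every reduction and every branch decreases the number of vertices.

The claim for DPVC follows from the first statement of Theorem 4 with $c=\rho$. ∎

## 5 Kernelization

For the parameter $P$, the kernel for DPVC in [3] has $O(P^2)$ vertices. The expansion gives a linear bound, for PVC as well. We use the Nemhauser–Trotter kernel in the form given in [6]: for $k\ge1$, a VC instance with budget $k$ can be turned in polynomial time into an equivalent one with at most $2k$ vertices and budget at most $k$.

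**Theorem 6.** *Parameterized by $P\ge1$, both PVC and DPVC have kernels with at most $2P$ vertices and demands at most $P+1$.*

*Proof.* Cap the demands at $P+1$, as in Theorem 4. If $n\le 2P$, output the resulting instance. Otherwise the expansion $H$ has $O(n^2)$ vertices and can be built in polynomial time. By Lemma 1, $(H,P)$ is an equivalent instance of VC. Kernelize it, and output the result as a PVC instance with unit weights. ∎

This does not settle the question in [3] of whether there is a kernel linear in the number of vertices with positive power.

## References

[1] E. Angel, E. Bampas, E. Bampis, V. Chau, J. Cohen, A. Kononov, and Y. Zhang. Emergency vertex cover. arXiv:2609.20061, 2026.

[2] E. Angel, E. Bampis, V. Chau, and A. Kononov. Min-power covering problems. In *ISAAC 2015*, LNCS 9472, pages 367–377.

[3] E. Angel, E. Bampis, B. Escoffier, and M. Lampis. Parameterized power vertex cover. *Discrete Mathematics and Theoretical Computer Science*, 20(2), #10, 2018. arXiv:1801.10476.

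[4] R. Balasubramanian, M. R. Fellows, and V. Raman. An improved fixed-parameter algorithm for vertex cover. *Information Processing Letters*, 65(3):163–168, 1998.

[5] J. Chen, X. Huang, I. A. Kanj, and G. Xia. Strong computational lower bounds via parameterized complexity. *Journal of Computer and System Sciences*, 72(8):1346–1367, 2006.

[6] J. Chen, I. A. Kanj, and W. Jia. Vertex cover: further observations and further improvements. *Journal of Algorithms*, 41(2):280–301, 2001.

[7] J. Chen, I. A. Kanj, and G. Xia. Improved upper bounds for vertex cover. *Theoretical Computer Science*, 411(40–42):3736–3756, 2010.

[8] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[9] D. G. Harris and N. S. Narayanaswamy. A faster algorithm for vertex cover parameterized by solution size. In *STACS 2024*. arXiv:2205.08022.

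[10] D. S. Hochbaum, N. Megiddo, J. Naor, and A. Tamir. Tight bounds and 2-approximation algorithms for integer programs with two variables per inequality. *Mathematical Programming*, 62:69–83, 1993.

[11] M. Kundu, F. Panolan, S. Saurabh, J. Xue, and M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

[12] R. Niedermeier and P. Rossmanith. On efficient fixed-parameter algorithms for weighted vertex cover. *Journal of Algorithms*, 47(2):63–77, 2003.
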